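# A short coupling proof that $p_c^{\rm bond}<p_c^{\rm site}$ on Gilbert's graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franceschetti, Penrose and Rosoman proved that on the infinite component of a supercritical Gilbert graph, the bond percolation threshold is strictly smaller than the site percolation threshold. We give a short proof by a direct coupling, valid in every dimension $d\ge2$ and at every supercritical intensity. It uses only the exploration of a cluster, the splitting of a Poisson process, and the triangle inequality.

## 1. Introduction

Fix $d\ge 2$. For a locally finite set $X\subset\mathbb R^d$, let $G(X)$ be the graph on $X$ in which distinct points are adjacent when their Euclidean distance is at most $1$. *Gilbert's graph* is $G=G(\mathcal P)$, where $\mathcal P$ is a homogeneous Poisson process of intensity $\lambda$. There is a critical intensity $\lambda_c\in(0,\infty)$ such that, almost surely, $G$ has no infinite component if $\lambda<\lambda_c$, and has a unique infinite component $\mathcal C$ if $\lambda>\lambda_c$ [9].

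In bond (respectively site) percolation on a graph, each edge (respectively vertex) is open independently with probability $p$. The threshold $p_c^{\rm bond}$ (respectively $p_c^{\rm site}$) is the infimum of those $p$ for which an infinite open cluster exists with positive probability. For $\lambda>\lambda_c$, the graphs $G$ and $\mathcal C$ have the same thresholds, since every infinite open cluster lies in $\mathcal C$. The open sites form a Poisson process of intensity $\lambda p$, so $p_c^{\rm site}=\lambda_c/\lambda$ almost surely.

**Theorem** (Franceschetti, Penrose and Rosoman [3]). *Let $d\ge2$ and $\lambda>\lambda_c$. Then, almost surely, $p_c^{\rm bond}(\mathcal C)<p_c^{\rm site}(\mathcal C)$.*

### Previous work

The weak inequality $p_c^{\rm bond}\le p_c^{\rm site}$ is classical. Grimmett and Stacey [5] proved the strict inequality for a broad class of graphs, including the usual lattices, using the enhancement method of Menshikov [10] and Aizenman and Grimmett [1].

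The proof in [3] adapts that method to the continuum. It is written for $d=2$, with the remark that it extends to higher dimensions. It introduces a two-parameter enhanced model and a finite-volume approximation, and proves a Margulis–Russo formula. It then compares two kinds of pivotal probability by a geometric construction with several cases, integrates the resulting differential inequality, and couples the enhanced model with bond percolation. The journal version [4] uses the same proof and extends it to finite-range random connection models, which are not considered here. I know of no simpler proof of the theorem in the literature.

Couplings have recently replaced differential inequalities in proofs of some other strict inequalities. Martineau, Poudevigne-Auboiron and Rax [8] treat quotients of graphs, and Bethuelsen and Mönch [2] treat long-range percolation on transitive graphs. Neither result is used below.

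### What is new

The contribution is the proof. We compare bond percolation at $p$ directly with an ordinary Gilbert graph of intensity *strictly greater* than $\lambda p$.

**Proposition.** *There is a continuous function $\varepsilon:(0,\infty)\to(0,\infty)$, depending only on $d$ and given explicitly in (2), with the following property. If $\lambda>\lambda_c$, $p\in(0,1)$ and*
$$
\lambda p+\varepsilon\big(\lambda p(1-p)\big)>\lambda_c, \tag{1}
$$
*then $p_c^{\rm bond}(G)\le p$ almost surely.*

**The Proposition implies the Theorem.** Inequality (1) holds at $p=\lambda_c/\lambda=p_c^{\rm site}$. By continuity it also holds at some smaller $p$. ∎

The idea is as follows. When a bond cluster is explored, some vertices join it at the first attempt (call them red) and some at the second attempt (call them blue). The red vertices alone give the weak inequality. A dense patch of blue vertices is absorbed completely once the cluster reaches it, so the patch is at least as useful as one extra red point. Such patches supply an independent Poisson process of extra points.

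The proof needs no pivotal events, differential inequalities or finite-volume approximation. Besides the definition of $\lambda_c$, it uses only the following standard facts [7]. Independently assigning the points of a Poisson process to classes, with probabilities that may depend on location, produces independent Poisson processes. Superposing independent Poisson processes gives a Poisson process whose intensity is the sum of their intensities.

Two of the devices are borrowed. Lemma 1 moves the randomness from edges to vertices, as in the classical proof of the weak inequality (see [5]) and in threshold representations of epidemics and cascades [12, 6]. Lemma 2 divides randomness among overlapping neighbourhoods to gain independence, a standard device that appears, for example, in [11, §2].

## 2. Proof of the Proposition

### Step 1. Red and blue vertices

Let $H$ be a countable, locally finite graph. Give each vertex its own infinite sequence of coins, all independent and each showing heads with probability $p$. Call a vertex *red* if its first coin is heads. Call it *blue* if its first coin is tails and its second is heads.

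A *trap* is a finite set $A$ of vertices such that:

* **(T0)** every vertex of $A$ has a neighbour in $A$;
* **(T1)** every red vertex with at least one neighbour in $A$ belongs to $A$;
* **(T2)** every blue vertex with at least two neighbours in $A$ belongs to $A$.

**Lemma 1.** *If $p<p_c^{\rm bond}(H)$, then almost surely every edge of $H$ is contained in a trap.*

*Proof.* Enumerate the edges. It suffices to treat one edge $ab$. Start with $A=\{a,b\}$. As long as there is an untested edge $uv$ with $u\in A$ and $v\notin A$, test the first such edge: read the first unread coin of $v$, and add $v$ to $A$ if it shows heads.

Each test reads a new coin, so given the past it succeeds with probability $p$. The same would be true if each test instead asked whether $uv$ is open in bond percolation, since no edge is tested twice. The two versions of the procedure therefore have the same law. In the bond version, $A$ stays inside the open clusters of $a$ and $b$, which are almost surely finite. Since $H$ is locally finite, the procedure almost surely stops after finitely many tests.

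In the coin version, the final set $A$ is thus finite, and it satisfies (T0) by construction. Suppose that $v\notin A$ has $k$ neighbours in $A$. All $k$ edges from $A$ to $v$ have been tested, each with a coin of $v$, so the first $k$ coins of $v$ are tails. Hence $v$ is not red if $k\ge1$, and is not blue if $k\ge2$. This gives (T1) and (T2). ∎

Now colour Gilbert's graph $G$ in this way. The set $R$ of red vertices and the set $B$ of blue vertices are independent Poisson processes, of intensities $\lambda p$ and $\beta:=\lambda p(1-p)$ respectively.

### Step 2. Extra points inside blue patches

Put $s=1/(2d)$ and partition $\mathbb R^d$ into the *cells* $sz+[0,s)^d$, $z\in\mathbb Z^d$. Each cell has diameter at most $1/2$. The *block* $Q^*$ of a cell $Q$ is the cube of $M=(6d+1)^d$ cells centred on $Q$. Since $3d\cdot s=3/2$, the block contains every point within distance $3/2$ of a point of $Q$. Each cell lies in exactly $M$ blocks.

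Define $\varepsilon=\varepsilon(\beta)$ by
$$
1-e^{-\varepsilon s^d}=\big(1-(1+\mu)e^{-\mu}\big)^M,\qquad\text{where }\ \mu=\beta s^d/M. \tag{2}
$$
The right-hand side is the probability that $M$ independent Poisson variables of mean $\mu$ are all at least $2$. It lies in $(0,1)$, so $\varepsilon(\beta)$ is positive, finite and continuous in $\beta$.

**Lemma 2.** *Using additional randomness, one can construct a Poisson process $\Gamma$ of intensity $\varepsilon$, independent of $R$, such that whenever a cell $Q$ contains a point of $\Gamma$, every cell of $Q^*$ contains at least two blue vertices.*

*Proof.* Assign each blue vertex, independently and uniformly, to one of the $M$ blocks containing it. The vertices assigned to $Q^*$ form a Poisson process $B_Q$ of intensity $\beta/M$ on $Q^*$, and the processes $B_Q$ are independent.

Call $Q$ *rich* if $B_Q$ has at least two points in every cell of $Q^*$. Cells are rich independently. By (2), each is rich with probability $1-e^{-\varepsilon s^d}$, which is the probability that a Poisson process of intensity $\varepsilon$ on that cell is nonempty.

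In each rich cell, independently, place a Poisson process of intensity $\varepsilon$ conditioned to be nonempty. Place nothing in the other cells. Let $\Gamma$ be the set of all points placed. Its restrictions to the cells are independent, and each is an unconditioned Poisson process of intensity $\varepsilon$. Hence $\Gamma$ is a Poisson process of intensity $\varepsilon$ on $\mathbb R^d$. It was built from $B$ and additional randomness only, so it is independent of $R$. ∎

The points of $\Gamma$ are auxiliary and are not vertices of $G$. The next lemma, which is deterministic, shows that they nevertheless act like red vertices.

### Step 3. A trap confines $G(R\cup\Gamma)$

**Lemma 3.** *Let $A$ be a trap in $G$, and let $U=\{z\in\mathbb R^d:\operatorname{dist}(z,A)\le1\}$. If $x\in R\cup\Gamma$ lies in $U$, then so does every point within distance $1$ of $x$.*

*Proof.* If $x\in R$, then $x\in A$ by (T1), and the claim follows.

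Suppose $x\in\Gamma$, and let $Q$ be its cell. Call a cell *captured* if it contains at least two points of $A$. By Lemma 2, every cell of $Q^*$ contains at least two blue vertices. By (T2), a blue vertex within distance $1$ of two distinct points of $A$ belongs to $A$. Therefore:

> $(\ast)$ If all points of a cell of $Q^*$ are within distance $1$ of each of two distinct points of $A$, then that cell is captured.

Choose $u\in A$ with $|u-x|\le1$. By (T0), $u$ has a neighbour $u'\in A$. The midpoint $m=(u+u')/2$ is within distance $1/2$ of both $u$ and $u'$. In particular $|m-x|\le3/2$, so the cell containing $m$ belongs to $Q^*$. This cell has diameter at most $1/2$, so all its points are within distance $1$ of both $u$ and $u'$. By $(\ast)$ it is captured.

The union of two cells sharing a face has diameter at most $1$. So, by $(\ast)$, any cell of $Q^*$ that shares a face with a captured cell is captured. It follows that every cell of $Q^*$ is captured, and hence $Q^*\subset U$. Since $Q^*$ contains every point within distance $1$ of $x$, the claim follows. ∎

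### Conclusion

Assume (1). By Lemma 2, $R\cup\Gamma$ is a Poisson process of intensity $\lambda p+\varepsilon>\lambda_c$. Thus $G(R\cup\Gamma)$ almost surely has an infinite, and therefore unbounded, component $K$.

There is an edge $e$ of $G$ with an endpoint within distance $1$ of some point of $K$. Indeed, if $K\subset R$, take any edge of $K$. Otherwise $K$ contains a point of $\Gamma$, and we take the edge between two blue vertices in the cell of that point.

Suppose $e$ were contained in a trap $A$. Then $K$ would meet the bounded set $U$ of Lemma 3. Applying that lemma along paths in $K$ would give $K\subset U$, which is impossible.

So almost surely some edge of $G$ is contained in no trap. By Lemma 1, applied conditionally on $\mathcal P$, the event $\{p<p_c^{\rm bond}(G)\}$ has probability zero. This proves the Proposition, and with it the Theorem. ∎

## References

1. M. Aizenman and G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, *J. Stat. Phys.* 63 (1991), 817–835.
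2. S. A. Bethuelsen and C. Mönch, Strict monotonicity of critical points in independent long-range percolation models, arXiv:2510.26314.
3. M. Franceschetti, M. D. Penrose and T. Rosoman, Strict inequalities of critical probabilities on Gilbert's continuum percolation graph, arXiv:1004.1596.
4. M. Franceschetti, M. D. Penrose and T. Rosoman, Strict inequalities of critical values in continuum percolation, *J. Stat. Phys.* 142 (2011), 460–486; arXiv:1007.3322.
5. G. R. Grimmett and A. M. Stacey, Critical probabilities for site and bond percolation models, *Ann. Probab.* 26 (1998), 1788–1812.
6. D. Kempe, J. Kleinberg and É. Tardos, Maximizing the spread of influence through a social network, *Proc. 9th ACM SIGKDD* (2003), 137–146.
7. J. F. C. Kingman, *Poisson Processes*, Oxford University Press, 1993.
8. S. Martineau, R. Poudevigne-Auboiron and P. Rax, Stochastic domination and lifts of random variables in percolation theory, arXiv:2504.02427.
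9. R. Meester and R. Roy, *Continuum Percolation*, Cambridge University Press, 1996.
10. M. V. Menshikov, Quantitative estimates and rigorous inequalities for critical points of a graph and its subgraphs, *Theory Probab. Appl.* 32 (1987), 544–547.
11. M. D. Penrose, Continuum AB percolation and AB random geometric graphs, *J. Appl. Probab.* 51A (2014), 333–344; arXiv:1405.2717.
12. T. Sellke, On the asymptotic distribution of the size of a stochastic epidemic, *J. Appl. Probab.* 20 (1983), 390–394.
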